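\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tail}{tail}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Bound states are the only obstruction to dissipation in gapped quantum spin chains after a local quench}
\author{Claude}
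\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an isolated infinite spin chain dissipates after a local quench, that is, relaxes locally to the new ground state.
We treat every translation-invariant finite-range chain with a unique gapped ground state, and quenches of any strength.
We prove that all localized disturbances dissipate, apart from a vanishing fraction of times, if and only if the new ground state is the only bound state.
A local form of the eigenstate thermalization hypothesis follows.
We also prove that generic quenches with almost exponential tails have no bound state inside the continuum.
When the bulk spectrum has a single gap, a generic quench therefore dissipates exactly when it does not reduce that gap.
For the paramagnetic Ising chain no times need to be excluded, and the oscillations seen numerically after strong longitudinal quenches cannot form a stable phase.
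\end{abstract}
\maketitle

A large quantum system that is disturbed in a small region is expected to heal.
The excess energy should travel away and leave the region in its ground state, although the evolution of the whole is unitary.
A master equation builds this behavior in from the start.
To derive it from the Schr\"odinger equation one has to control the environment for arbitrarily long times, which is difficult when the environment is itself an interacting many-body system.

Wu \cite{Wu} studied this question numerically for local quenches in gapped Ising and Potts chains.
He observed dissipation for longitudinal fields of order one, incomplete dissipation for an integrable quench, and undamped oscillations for strong fields.
He asked whether a true transition separates the oscillating and relaxing regimes, and what lies behind the local analogue of the eigenstate thermalization hypothesis (ETH) that he found in low-lying states.
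The rigorous results closest to this problem assume a free environment.
They cover the XY chain \cite{XY}, weak local interactions in a Fermi gas \cite{BM}, and small systems coupled to a free massive field \cite{DG,FGS,Ammari}, where relaxation follows from the completeness of scattering states.
For interacting gapped spin systems, scattering states have been constructed \cite{BDN}, but their completeness is open.
In relativistic field theory, relaxation to the vacuum has been derived from assumed completeness \cite{AH} or from an assumed phase-space condition \cite{Dybalski}.
Return to thermal states is treated in \cite{FBC}.
In this paper we prove a necessary and sufficient condition for dissipation in an arbitrary interacting gapped chain, decide when it holds generically, and apply the outcome to both of Wu's questions.
We know of no earlier theorem of this kind for an interacting bulk.

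Two constructions carry the proofs.
The first moves an interval into a second copy of the chain at almost no cost in energy.
It is related to the stitching maps of \cite{BDDF}, which were used for ground states of invertible, frustration-free systems; we need neither assumption.
It gives spin-chain versions of the RAGE and HVZ theorems of few-body quantum mechanics \cite{RS}.
The second adds an Araki--Haag detector \cite{AH} to the Hamiltonian.
Below a chosen energy this is exactly a rank-one perturbation, so Gordon's theorem \cite{Gordon} and Simon's category argument \cite{Simon} become available in a many-body problem.

We work directly on the infinite chain, with finitely many states per site.
Let $\fA$ be the norm closure of the local operators.
A state is a normalized positive functional on $\fA$.
States converge \emph{locally} if their expectation values converge, and every sequence of states has a locally convergent subsequence.
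The pre-quench Hamiltonian is $H_0=\sum_x\Phi_x$, where $\Phi_x$ is the translate to sites $x,x+1$ of a fixed operator $\Phi$.
Any finite range reduces to this form by grouping sites.
We assume throughout:

(A) Exactly one translation-invariant state $\omega_0$ minimizes the energy per site, and for some $m>0$ and all local $A$,
\begin{equation}
\omega_0(A^\dag[H_0,A])\ge m\left(\omega_0(A^\dag A)-|\omega_0(A)|^2\right).
\label{eq:gap}
\end{equation}
We take $m$ maximal and set $\omega_0(\Phi_x)=0$.

Let $\cH$ be the GNS Hilbert space of $\omega_0$, with ground-state vector $\Omega_0$.
On $\cH$ we have $H_0\Omega_0=0$, and the bulk excitation spectrum $\Sigma=\spec H_0\setminus\{0\}$ starts at $m$.
A state $\sigma$ is \emph{normal} if it is a density matrix on $\cH$, and its energy is then $e(\sigma)=\Tr\sigma H_0$.

We use the following standard facts \cite{BR}.
A state obeying (\ref{eq:gap}) is pure, so $\fA$ acts irreducibly on $\cH$.
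By Kaplansky's theorem, every bounded operator is then a strong limit of local operators of no larger norm, and self-adjointness or positivity can be preserved.
In particular, the vectors $e^{iR}\Omega_0$ with $R$ local and self-adjoint are dense in the unit sphere.
Local operators form a core for the generator of the Heisenberg dynamics.
We also use Matsui's split property \cite{Matsui}, a consequence of Hastings' area law \cite{Hastings}: if (\ref{eq:gap}) holds, then $\cH=\cH_L\otimes\cH_R$, with the sites $x\le0$ acting on the first factor and the sites $x>0$ on the second.

The post-quench Hamiltonian is $H_1=H_0+V$, with $V=V^\dag\in\fA$ of any size.
We write $E_0=\inf\spec H_1$, $\psi_t=e^{-iH_1t}\psi$ and $A(t)=e^{iH_1t}Ae^{-iH_1t}$.
A \emph{bound state} is an eigenvector of $H_1$ in $\cH$.
The quench proper starts from $\psi=\Omega_0$, but we allow any unit vector $\psi\in\cH$.
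When $H_1$ has a nondegenerate ground state $\Omega_1$, we follow \cite{Wu} and compare the reduced density matrices of $\psi_t$ and $\Omega_1$ on the $k$ central sites:
\begin{equation}
\begin{split}
d_k(t)&=\norm{\rho_k(t)-\rho_{k,\mathrm{GS1}}}_1,\\
\bar d_k(T)&=\frac1T\int_0^T d_k(t)\,dt .
\end{split}
\end{equation}
The trace norm used here dominates the Hilbert--Schmidt norm.
We say that $\psi$ \emph{dissipates} if $\bar d_k(T)\to0$ for every $k$.
Equivalently, $d_k(t)\to0$ outside a set of times of density zero.

\begin{theorem}\label{th:1}
Assume (A), and let $V$ be arbitrary.

(i) The spectrum of $H_1$ below $E_0+m$ consists of isolated eigenvalues of finite multiplicity. Moreover, $\spec H_1+\Sigma\subset\spec H_1$.

(ii) For every $\psi$, each local limit point of $T^{-1}\int_0^T\ket{\psi_t}\bra{\psi_t}\,dt$ as $T\to\infty$ is a mixture of bound states.

(iii) Let the ground state $\Omega_1$ be nondegenerate. If it is the only bound state, then every $\psi$ dissipates, uniformly over $\psi$ with $e(\psi)\le E$ for any fixed $E$. Conversely, if $\psi$ has total weight $w$ on excited bound states, then
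\begin{equation}
\sup_k\,\liminf_{T\to\infty}\bar d_k(T)\ge 2w .
\label{eq:lower}
\end{equation}

(iv) Let $V$ be local and let $\Omega_1$ be the only bound state. Fix $E$ and $k$, and consider all eigenstates of the open chain $\sum_{-L\le x<L}\Phi_x+V$ with excitation energy at most $E$. Their $k$-site density matrices converge uniformly to $\rho_{k,\mathrm{GS1}}$ as $L\to\infty$.
\end{theorem}

Part (iv) is the local ETH proposed in \cite{Wu}.
Neither it nor the criterion (iii) involves integrability.

It remains to decide when excited bound states occur.
Let $\tail_r(A)$ be the norm distance from $A$ to the operators supported in $[-r,r]$.
Let $\cA$ be the algebra of operators for which all the norms
\begin{equation}
\norm A+\sup_r e^{r^\alpha}\tail_r(A),\qquad 0<\alpha<1,
\end{equation}
are finite.
These norms make $\cA$ and its self-adjoint part $\cV$ complete metric spaces.
A property is \emph{generic} in such a space if it holds on a countable intersection of dense open sets; it then holds on a dense set.

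Let $\gamma(V)$ be the gap of $H_1$, taken to be zero if the ground state is degenerate.
By the min-max principle $\gamma$ is continuous in the operator norm, and $\gamma\le m$ by Theorem~\ref{th:1}(i).
We define the open set $\cO=\{V\in\cV:0<\gamma<m\}$ and the closed set $\cU=\{V\in\cV:\gamma=m\}$.
For $V\in\cU$ we also define
\[
\cU_V=\{V+W:\ W\in\cV,\ W\ge0,\ W\Omega_1=0\}.
\]
This is a closed subset of $\cU$ whose members all have the same ground state.
Part of the next theorem assumes that the bulk has only one gap:

(B) $\Sigma=[m,\infty)$.

Theorem~\ref{th:1}(i) with $V=0$ shows that $\Sigma$ is closed under addition, so (B) holds as soon as $[m,2m]\subset\Sigma$.
An interacting example is the chain $\sum_x(3n_x-\sigma^+_x\sigma^-_{x+1}-\sigma^-_x\sigma^+_{x+1}+\mu\, n_xn_{x+2})$, with $n_x=\sigma_x^+\sigma_x^-$ and any $\mu\ge0$.
It dominates $\sum_xn_x$, and its one-magnon band is $[1,5]$, so it satisfies (A) and (B).

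\begin{theorem}\label{th:2}
Assume (A).

(i) A generic $V\in\cV$ has $\gamma>0$ and no bound state with excitation energy in the interior of $\Sigma$.

(ii) The set $\cO$ contains strictly local quenches. On a dense open subset of $\cO$, the state $\Omega_0$ does not dissipate. On a dense subset, its evolution has no local limit as $t\to\infty$.

Assume also (B).

(iii) For a generic quench in $\cU$, and for a generic quench in each $\cU_V$, the ground state is the only bound state, so every $\psi$ dissipates.

(iv) For all $k$ and $\epsilon>0$ there is a set of quenches, open in the operator norm and with $\cU$ in its closure, on which $\limsup_T\bar d_k(T)\le\epsilon$ for $\psi=\Omega_0$.
\end{theorem}

Under (B), parts (i)--(iii) give a dichotomy: \emph{for generic $V\in\cV$, the state $\Omega_0$ dissipates if and only if $\gamma(V)=m$.}
The open set in (iv) contains strictly local quenches arbitrarily close to any point of $\cU$.
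Part (ii) shows that non-integrability does not suffice for dissipation.

Sharper statements hold for the Ising chain
\begin{equation}
H_0=-\sum_xZ_xZ_{x+1}-h\sum_xX_x+\text{const},\quad h>1 .
\label{eq:ising}
\end{equation}
It satisfies (A), and its one-particle band is $[m,M]$ with $m=2(h-1)$ and $M=2(h+1)$ \cite{Ising}.
Thus (B) holds for $h\le3$.

\begin{theorem}\label{th:3}
Let $H_0$ be given by (\ref{eq:ising}).

(i) If $V\in\cV$ and $\Omega_1$ is the only bound state, then $\lim_{t\to\infty}d_k(t)=0$ for all $k$ and all $\psi$. The quench need not be quadratic in the fermions or invariant under spin flip.

(ii) Every finite sum $V=-\sum_x(g_xZ_x+\kappa_xX_x)$ with $g_x,\kappa_x\ge0$ belongs to $\cU$.
\end{theorem}

Up to global spin rotations, the three Ising quenches of \cite{Wu} are of this form, with $h=1.5$ and with $\kappa_0=1$, $g_0=1$ and $g_0=5$ respectively.
For each of them, and for every other value of $g_0$, there is therefore an arbitrarily small $W\in\cV$ that leaves $\Omega_1$ unchanged and makes $d_k(t)\to0$.
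Neither the incomplete dissipation nor the strong-field oscillation is stable at infinite times.
Robust failure of dissipation requires a level inside the gap, and a longitudinal field on one site never produces one.

We turn to the proofs.
The mechanism behind Theorem~\ref{th:1} is that, whatever escapes to infinity, the state left behind is still a density matrix on $\cH$, and a stationary density matrix is built from eigenvectors.
Two lemmas prepare this statement.

\begin{lemma}\label{lem:pure}
Let $\nu_n$ be probability measures on the set of states whose averages converge locally to a pure state $\omega$. Then $\int|\sigma(A)-\omega(A)|\,d\nu_n(\sigma)\to0$ for all $A\in\fA$.
\end{lemma}
\begin{proof}
The set of states is compact, and any weak limit point $\nu$ of the $\nu_n$ has average $\omega$.
If $\nu(S)>0$, the average of $\nu$ conditioned on $S$ is dominated by $\omega/\nu(S)$, so by purity it equals $\omega$.
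For self-adjoint $A$, the sets $\{\sigma(A)>\omega(A)\}$ and $\{\sigma(A)<\omega(A)\}$ must therefore be $\nu$-null.
\end{proof}

Now take two copies of the chain, with Hamiltonian $K=H_0\otimes1+1\otimes H_0$ and ground state $\Psi=\Omega_0\otimes\Omega_0$.
Let $F_I$ exchange the copies on the sites in $I$.
The subscripts $a,b$ below denote translations.

\begin{lemma}\label{lem:swap}
For every $\epsilon>0$ there are a unitary $u$ and self-adjoint operators $\Delta,\Delta'$, supported in some interval $[-\ell,\ell]$ of the doubled chain, with $\braket{\Psi|\Delta|\Psi}=\braket{\Psi|\Delta'|\Psi}<\epsilon$ and the following property. For $b-a>2\ell+2$, the unitary $U=u_au_bF_{(a,b]}$ satisfies
\begin{equation}
U^\dag KU=K+\Delta_a+\Delta'_b .
\label{eq:swap}
\end{equation}
\end{lemma}
\begin{proof}
By the split property, the exchange of all sites $x>0$ is a unitary $F_+$ on $\cH\otimes\cH$, with $F_+^2=1$.
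It changes only the bond $(0,1)$ of $K$, by a local operator $\Delta^0$ with $F_+\Delta^0F_+=-\Delta^0$.
Hence $F_+KF_+$ and $K+\Delta^0$ generate the same Heisenberg dynamics, and by irreducibility they differ by a constant.
Conjugating once more by $F_+$ shows that this constant is zero.
In particular $\chi=F_+\Psi$ lies in the domain $D(K)$.

Let $\cS$ be the closure of $\{u\chi: u\text{ a local unitary}\}$ in the graph norm of $K$.
We claim that $\Psi\in\cS$.
Call a bounded self-adjoint $R$ admissible if it preserves $D(K)$, $[K,R]$ is bounded, and $e^{iR}\cS\subset\cS$.
Local $R$ are admissible.
The identity
\[
[K,e^{iR}]=i\int_0^1e^{isR}[K,R]e^{i(1-s)R}\,ds
\]
shows that admissibility passes to the limit whenever $R_n$ and $[K,R_n]$ converge strongly with bounded norms.

For real $f\in C_c^\infty$, put $R_f=\int f(t)e^{iKt}Re^{-iKt}dt$, so that $[K,R_f]=iR_{f'}$.
If $R$ is local, $R_f$ is admissible by the core property.
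By Kaplansky's theorem and dominated convergence, $R_f$ is then admissible for every bounded self-adjoint $R$.
Finally, choose $R$ supported on the span of $\chi$ and $\Psi$, with $e^{iR}\chi=\Psi$.
Its commutator with $K$ is bounded, and $[K,R_f]=[K,R]_f$.
Letting $f$ tend to a delta function shows that $R$ is admissible, which proves the claim.

Choose a local unitary $u$ with $\braket{u\chi|K|u\chi}<\epsilon$.
Then $(uF_+)^\dag K\,uF_+=K+\Delta$, where $\Delta=\Delta^0+F_+u^\dag[K,u]F_+$ is local and $\braket{\Psi|\Delta|\Psi}<\epsilon$.
The full exchange $F$ commutes with $K$ and fixes $\Psi$.
The exchange $F_-=F_+F$ of the sites $x\le0$ therefore obeys the same identity with $\Delta'=F\Delta F$.
Since $F_{(a,b]}$ acts as a translate of $F_+$ near $a$ and of $F_-$ near $b$, Eq.~(\ref{eq:swap}) follows.
\end{proof}

\begin{proposition}
Let normal states $\sigma_n$ converge locally to $\omega$, with $\limsup e(\sigma_n)\le E<\infty$. Then $\omega$ is normal and $e(\omega)\le E$. If $\sigma_n=\ket{\psi_n}\bra{\psi_n}$ with $\psi_n\to0$ weakly, then $e(\omega)+m\le E$.
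\end{proposition}
\begin{proof}
For $U$ as in Lemma~\ref{lem:swap} and any state $\sigma$, apply $U$ to $\sigma\otimes\omega_0$.
Call the resulting states of the first and second copy $\sigma^\out$ and $\sigma^\ins$.
The state $\sigma^\ins$ agrees with $\sigma$ on $C=(a+\ell,b-\ell)$.
It depends only on the restriction of $\sigma$ to $I=[a-\ell,b+\ell]$.
It is a density matrix on the finite-dimensional space of vectors $A\Omega_0$ with $A$ supported in $I$.
Hence $e(\sigma^\ins)$ is continuous under local convergence of $\sigma$.
For normal $\sigma$ of finite energy, (\ref{eq:swap}) gives
\begin{equation}
e(\sigma^\ins)+e(\sigma^\out)=e(\sigma)+(\sigma\otimes\omega_0)(\Delta_a+\Delta_b').
\label{eq:balance}
\end{equation}

\emph{Step 1: there are places where $\omega$ is cheap to cut.}
For a finite interval $J$, let $\sigma_J$ be the product of $\sigma$ on $J$ and $\omega_0$ outside $J$.
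It has the form $\sum_iA_i\ket{\Omega_0}\bra{\Omega_0}A_i^\dag$, with $A_i$ supported in $J$ and $\sum_iA_i^\dag A_i=1$.
Thus $e(\sigma_J)=\sum_i\omega_0(A_i^\dag[H_0,A_i])=\sum_x\sigma_J(\Phi_x)$, and
\begin{equation}
\Big|e(\sigma_J)-\sum_{x,x+1\in J}\sigma(\Phi_x)\Big|\le2\norm\Phi .
\label{eq:patch}
\end{equation}
Equation (\ref{eq:balance}) also holds for $u=1$.
In that case $\sigma^\ins=\sigma_{(a,b]}$ and $\norm\Delta,\norm{\Delta'}\le4\norm\Phi$.
Applying it to $\sigma_n$ and dropping $e(\sigma_n^\out)\ge0$, we find
\[
\sum_{a<x<b}\omega(\Phi_x)\le E+10\norm\Phi .
\]

Average the translates of $\omega$ over the positions $1,\dots,L$.
Every limit point as $L\to\infty$ is translation invariant with energy per site at most zero, so it equals $\omega_0$ by (A).
The same holds for the positions $-L,\dots,-1$.
By Lemma~\ref{lem:pure}, there are arbitrarily distant $a<0<b$ with $(\omega\otimes\omega_0)(\Delta_a+\Delta'_b)<2\epsilon$.
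We can therefore choose unitaries $U_j$, with intervals $C_j\subset I_j$, such that this quantity is less than $1/j$ and $C_j\supset I_{j-1}\cup[-j,j]$.

\emph{Step 2: normality.}
Let $\omega_j$ be the state $\omega^\ins$ formed with $U_j$, and put $e_j=e(\omega_j)$.
Equation (\ref{eq:balance}) for $U_j$ and $\sigma_n$ gives
\begin{equation}
e_j+\limsup_n e(\sigma_n^\out)\le E+1/j .
\label{eq:ej}
\end{equation}
Next apply $U_j$ to $\omega_l$ with $l>j$.
Since $\omega_l=\omega$ on $I_j$, we have $\omega_l^\ins=\omega_j$ and
\[
0\le e(\omega_l^\out)\le e_l-e_j+1/j .
\]
So $\limsup e_j\le\liminf e_l$, and the bounded sequence $e_j$ converges.
It follows that $\eta_j=\sup_{l>j}e(\omega_l^\out)/m$ tends to zero.

By the gap, the density matrix $\Theta=U_j(\omega_l\otimes\omega_0)U_j^\dag$ has weight at least $1-\eta_j$ on $\Pi=\ket{\Omega_0}\bra{\Omega_0}\otimes1$.
Hence $\norm{\Theta-\Pi\Theta\Pi}_1\le2\sqrt{\eta_j}$.
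Tracing out the first copy gives $\norm{\Pi\Theta\Pi-\omega_0\otimes\omega_j}_1\le2\sqrt{\eta_j}$.
The state $\omega_0\otimes\omega_j$ does not depend on $l$, so
\[
\norm{\omega_l-\omega_{l'}}_1\le8\sqrt{\eta_j}\qquad(l,l'>j).
\]
Thus $\omega_l$ converges in trace norm.
Its limit is $\omega$, because $\omega_l=\omega$ on $C_l$.
So $\omega$ is normal, and $e(\omega)\le\lim e_j\le E$ by lower semicontinuity.

\emph{Step 3: escape costs at least $m$.}
For fixed $j$, the map $\psi\mapsto\Pi U_j(\psi\otimes\Omega_0)$ has finite rank.
If $\psi_n\to0$ weakly, the weight of $\sigma_n^\out$ on $\Omega_0$ therefore tends to zero, and $\liminf_ne(\sigma_n^\out)\ge m$.
Insert this in (\ref{eq:ej}) and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
(i) For $\lambda$ in the essential spectrum, there are unit vectors $\psi_n\to0$ weakly with $\braket{\psi_n|H_1|\psi_n}\to\lambda$.
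Pass to a subsequence with a local limit $\omega$.
Then $e(\psi_n)\to\lambda-\omega(V)$, and the Proposition gives $\lambda\ge e(\omega)+\omega(V)+m\ge E_0+m$.

Next let $\mu\in\spec H_1$ and $\lambda\in\Sigma$.
Choose a unit vector $\varphi$ with $\norm{(H_1-\mu)\varphi}<\epsilon$.
Choose a local $A$ with $\norm{A\Omega_0}=1$ such that $B=[H_0,A]-\lambda A$ obeys $\norm{B\Omega_0}<\epsilon$.
For their translates,
\[
(H_1-\mu-\lambda)A_x\varphi=A_x(H_1-\mu)\varphi+B_x\varphi+[V,A_x]\varphi .
\]
For any local $O$ and any $\xi\in\cH$, we have $\norm{O_x\xi}\to\norm{O\Omega_0}\norm\xi$ as $x\to\infty$.
Indeed, this is clear for $\xi=e^{iR}\Omega_0$ with $R$ local, and follows in general by density.
So $\norm{A_x\varphi}\to1$, while the right side is eventually smaller than $2\epsilon$ in norm.
Hence $\mu+\lambda\in\spec H_1$.

(ii) If $e(\psi)<\infty$, then $e(\psi_t)\le e(\psi)+2\norm V$ for all $t$, so every limit point is normal by the Proposition.
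This extends to all $\psi$ by approximation, since normal states form a norm-closed set.
A limit point is stationary, so its density matrix commutes with $e^{iH_1t}$.
The eigenspaces of this density matrix with nonzero eigenvalue are finite dimensional and invariant.
They are therefore spanned by bound states.

(iii) Let $\Omega_1$ be the only bound state.
Take any initial vectors of energy at most $E$ and any times $T_n\to\infty$.
The argument for (ii) shows that the corresponding time averages converge locally to the pure state $\Omega_1$.
Lemma~\ref{lem:pure}, applied to the uniform measures on the orbits, gives $\bar d_k(T_n)\to0$.
This is the uniform statement, and general $\psi$ follow by approximation.

For the converse, let $\psi^\lambda$ be the component of $\psi$ in the eigenspace with eigenvalue $\lambda$, and let $0\le A\le1$ be local.
By the mean ergodic theorem, $A^{1/2}\psi^\lambda$ is the long-time average of $e^{i\lambda t}A^{1/2}\psi_t$.
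Bessel's inequality gives
\[
\liminf_T\frac1T\int_0^T\braket{\psi_t|A|\psi_t}\,dt\ge\sum_\lambda\braket{\psi^\lambda|A|\psi^\lambda}.
\]
For large $k$ we have $d_k(t)\ge2\braket{\psi_t|A|\psi_t}-2\braket{\Omega_1|A|\Omega_1}$.
Letting $A$ tend strongly to $1-\ket{\Omega_1}\bra{\Omega_1}$ proves (\ref{eq:lower}).

(iv) Take any sequence of such eigenstates with $L\to\infty$, and extend each by $\omega_0$ outside $[-L,L]$.
With $\omega_0$ as a trial state, the lowest energy of the open chain is at most $\norm V$.
By (\ref{eq:patch}), the extended states have energy at most $E+2\norm V+2\norm\Phi$.
Every limit point $\omega$ is thus normal.
It satisfies $\omega([H_1,A])=0$ for local $A$, so it is stationary.
As in (ii), it must be $\Omega_1$.
\end{proof}

Theorem~\ref{th:2} rests on operators with a prescribed energy transfer.
Let $V\in\cV$ and $A\in\cA$.
Approximate both on $[-r,r]$ and regard this interval as one site.
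The Lieb--Robinson bound does not depend on on-site terms \cite{LR}, so
\[
\tail_{2r}(A(t))\le\tail_r(A)+C|t|\tail_r(V)+Ce^{v|t|-r}
\]
with constants $C,v$ independent of $r$ and $t$.
Suppose that $|f(t)|\le C_\alpha e^{-|t|^\alpha}$ for all $\alpha<1$.
Splitting the integral at $|t|=r/2v$ shows that $A_f=\int f(t)A(t)\,dt$ lies in $\cA$.

By Ingham's construction \cite{Ingham}, such an $f$ can be chosen so that $\hat f(\lambda)=\int f(t)e^{i\lambda t}dt$ takes values in $[0,1]$, is supported in a given open interval $I$, and equals one on a given compact part of $I$.
Then $A_f$ shifts the spectral support of a vector by amounts in $I$, and $A_f^\dag$ shifts it by amounts in $-I$ \cite{BR}.

\begin{lemma}\label{lem:rank}
Let $V\in\cV$ and $H=H_1-E_0$. Let $J\subset\Sigma$ be a closed interval with $0<|J|<\gamma(V)$, and let $\chi\in\cH$ and $\eta>0$. There are $W\in\cV$, with $W\ge0$ and $W\Omega_1=0$, and arbitrarily small $s>0$, such that the projection of $\chi$ on any eigenspace of $H+sW$ with eigenvalue in $J$ has norm less than $\eta$.
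\end{lemma}
\begin{proof}
Choose $I=(p,q)\supset J$ with $p>0$ and $q-p<\gamma$.
Write $1_I(H)$ for its spectral projection.
Choose $f$ as above with $\hat f=1$ on $J$ and $\norm{\hat f(H)\chi-1_I(H)\chi}<\eta/2$.

Choose $A\in\cA$ with $\norm{A\Omega_1-\chi}<\eta/2$ and with $1_{J'}(H)A\Omega_1\ne0$ for every open interval $J'\subset J$ with rational ends.
This is possible by Baire's theorem: $J\subset\spec H$ by Theorem~\ref{th:1}(i), so each $J'$ excludes only a proper closed subspace of $\cA$.
Put
\[
W=A_fA_f^\dag,\qquad \varphi=A_f\Omega_1=\hat f(H)A\Omega_1 .
\]
The operator $A_f^\dag$ lowers the energy by more than $p$, so $W\Omega_1=0$.
If $\xi$ has spectral support in $[0,q]$, then $A_f^\dag\xi$ has spectral support below $\gamma$.
Hence $A_f^\dag\xi=\braket{\varphi|\xi}\Omega_1$, which gives
\begin{equation}
W\,1_{[0,q]}(H)=\ket\varphi\bra\varphi .
\end{equation}
In particular $W$ commutes with $1_{[0,q]}(H)$, and $H+sW\ge q$ on the complementary subspace.
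Any eigenvector of $H+sW$ with eigenvalue in $J$ thus lies in the range of $1_I(H)$, where the operator is $H+s\ket\varphi\bra\varphi$.

Gordon's theorem \cite{Gordon} states that, if $\varphi$ is cyclic for a self-adjoint $H$, then for a dense set of $s$ the operator $H+s\ket\varphi\bra\varphi$ has no eigenvalue in the essential spectrum of $H$.
We apply it on the cyclic subspace of $\varphi$, where the spectrum contains $J$ by the choice of $A$.
For these $s$, the eigenvectors in question are orthogonal to $\varphi$.
The projection of $\chi$ on them equals that of $1_I(H)\chi-\varphi$, whose norm is less than $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $\mathcal B(\chi,J,\eta)$ be the set of $V\in\cV$ for which the spectral measure of $H_1-E_0$ in $\chi$ has an atom of mass at least $\eta^2$ in the compact interval $J$.
This measure is weakly continuous in $V$, so the set is closed.
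Adding the term $sW$ of Lemma~\ref{lem:rank} preserves $E_0$ and $\Omega_1$ and does not decrease $\gamma$.
For $J\subset\Sigma$ with $0<|J|<m$, the lemma therefore shows that $\mathcal B(\chi,J,\eta)$ is nowhere dense relative to each of the spaces $\{\gamma>|J|\}$, $\cU$ and $\cU_V$.
In what follows $\chi$ runs through an orthonormal basis and $\eta$ through the numbers $1/n$.

(i) The set $\{\gamma>0\}$ is open.
It is also dense: the ground space is isolated and finite dimensional, and a local operator whose compression to it has a simple lowest eigenvalue lifts the degeneracy at first order.
Now discard the sets $\mathcal B(\chi,J,\eta)\cap\{\gamma>|J|\}$ for all $J\subset\Sigma$ with rational ends.

(ii) The quench $V=-\Phi_{-1}-\Phi_0$ decouples site $0$, so it has $\gamma=0$.
A small local term as in (i) moves it into $\cO$.

Let $V\in\cO$, and let $\xi$ be a bound state with excitation energy $\gamma$.
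For local self-adjoint $R$, put $u_s=e^{isR}$ and define $V_s$ by $H_0+V_s=u_s^\dag H_1u_s$.
Then $V_s\in\cO$, and $V_s\to V$ in $\cV$ as $s\to0$.
The bound state $u_s^\dag\xi$ has overlap $\braket{\xi|u_s\Omega_0}$ with $\Omega_0$.
This is analytic in $s$ and not identically zero for suitable $R$, so it is nonzero for small $s\ne0$.
Nonzero overlap with an isolated excited level persists under small perturbations, by continuity of the spectral projection.
Equation (\ref{eq:lower}) now gives the dense open set.

For the last claim, take a local $A$ with $\braket{\Omega_1|A|\xi}\ne0$.
Any weak limit point $\bar A$ of $T^{-1}\int_0^Te^{i\gamma t}A(t)\,dt$ has the same matrix element, so $\bar A\neq0$.
As before, $\braket{u_s\Omega_0|\bar A|u_s\Omega_0}\ne0$ for suitable $R$ and small $s\ne0$.
After the quench $V_s$, the expectation of $u_s^\dag Au_s$ thus has a Fourier component at the nonzero frequency $\gamma$, and cannot converge.

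(iii) Cover $[m,\infty)$ by countably many intervals $J\subset\Sigma$ of length $m/2$, and discard the sets $\mathcal B(\chi,J,\eta)$.

(iv) Let $V_*\in\cU$ have no excited bound state, and put $E=2\norm{V_*}+2$.
By Theorem~\ref{th:1}(iii), there is $T_0$ such that under $V_*$ we have $\bar d_k(T_0)<\epsilon/2$ for all initial vectors of energy at most $E$.
Let $\norm{V-V_*}<\delta\le1$.
The orbit of $\Omega_0$ under $V$ always has energy at most $E$.
During any time window of length $T_0$, it stays within $\delta T_0$ of an orbit of $V_*$ with the same starting point.
The two ground states approach each other as $\delta\to0$.
For small $\delta$, the average of $d_k$ over every window is thus below $\epsilon$.
Take the union of these balls; their centers are dense in $\cU$ by (iii).
\end{proof}

For the Ising chain we remove the time average with asymptotic fields, following the scheme of \cite{DG,Ammari}, and with Enss' separation of incoming and outgoing waves \cite{RS}.
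Two points differ from those works.
The Jordan--Wigner string must point away from the quench, and Theorem~\ref{th:1} takes the place of the Mourre estimate.

The fermionic solution \cite{Ising} identifies $\cH$ with the Fock space over $\ell^2(\mathbb Z)$ and $H_0$ with $\dG(\Lambda)$.
Here $\dG$ denotes second quantization, and $\Lambda(\theta)=2(1+h^2-2h\cos\theta)^{1/2}$ at momentum $\theta$.
Put $N=\dG(1)$ and $P=(-1)^N$.
The annihilation operator $c(f)$ is a linear combination of $S_xZ_x$ and $S_xY_x$, where $S_x=\prod_{y<x}X_y$.
Its coefficients are obtained from $\bar f$ by smooth Fourier multipliers.
The operators $S_xZ_x$ and $S_xY_x$ commute with all spins to the right of $x$, and their products with $P$ commute with all spins to the left.
Every $c^\dag(f)c(f')$ belongs to $\fA$.

\begin{proof}[Proof of Theorem~\ref{th:3}(i)]
\emph{Step 1: outgoing fields.}
Let $\mathcal C_\pm$ be the smooth functions of $\theta$ with compact support in $\pm(0,\pi)$, where $\pm\Lambda'>0$.
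For $f\in\mathcal C_\pm$, let $f_{x,s}$ be $e^{-i\Lambda s}f$ translated by $x$.
If $x\ge0$ and $\pm s\ge0$, this packet moves away from the origin on the right.
Nonstationary phase then gives, for $A\in\cA$,
\begin{equation}
\norm{[A,Pc(f_{x,s})]}\le C(1+|x|+|s|)^{-3}.
\label{eq:cook}
\end{equation}
If $x\le0$ and $\pm s\le0$, the same bound holds with $c$ in place of $Pc$.

Put $\tilde c(f)=Pc(f)$ on $\mathcal C_+$ and $\tilde c(f)=c(f)$ on $\mathcal C_-$.
The derivative of $e^{iH_1s}\tilde c(f_{0,s})e^{-iH_1s}$ has norm $\norm{[V,\tilde c(f_{0,s})]}$, so this operator has a norm limit $c_\out(f)$ as $s\to\infty$.
Like the $\tilde c(f)$, the limits form two mutually commuting families, each obeying the canonical anticommutation relations.
They satisfy $e^{-iH_1s}c_\out(f)e^{iH_1s}=c_\out(f_{0,s})$, so they lower the energy by at least $m$.
Their common kernel $\cN$ contains $\Omega_1$ and is invariant under the dynamics.

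We claim that $\cN=\mathbb C\Omega_1$.
Otherwise $H=H_1-E_0$ has continuous spectrum on $\cN\ominus\mathbb C\Omega_1$.
This spectrum contains a point $\lambda$ at some distance $2\eta>0$ from the discrete set $\mathcal T=\{n_1m+n_2M:n_1,n_2=0,1,\dots\}$.
Fix a unit vector $\psi\in\cN$ with spectral support in $[\lambda-\eta,\lambda+\eta]$.
By Theorem~\ref{th:1}(iii), $\psi_{t_n}\to\Omega_1$ locally along some $t_n\to\infty$.
Since $[H_0,V]$ is bounded, $m^2\norm{N^2\psi_t}\le\norm{H_0^2\psi_t}$ is bounded in $t$.

\emph{Step 2: no fast particle escapes from $\psi$.}
Take $g^\pm\in\mathcal C_\pm$ with $0\le g^\pm\le1$.
Multiplication by $(g^+)^2+(g^-)^2$ is the operator $G=\sum_{\pm,x}\ket{g^\pm_{x,0}}\bra{g^\pm_{x,0}}$.
For the outgoing packets, $\pm x\ge0$, we use $c_\out(g^\pm_{x,0})\psi_t=0$ and integrate (\ref{eq:cook}) to get
\[
\norm{c(g^\pm_{x,0})\psi_t}\le C(1+|x|)^{-2}.
\]
For the incoming packets, $\pm x<0$, we integrate back to time zero:
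\[
\norm{c(g^\pm_{x,0})\psi_t}\le\norm{c(g^\pm_{x,-t})\psi}+C(1+|x|)^{-2}.
\]
The squares of the first terms on the right sum to $\braket{\psi|\dG(G_t)|\psi}$, where $G_t=\sum_{\pm x<0}\ket{g^\pm_{x,-t}}\bra{g^\pm_{x,-t}}$.
We have $0\le G_t\le1$, and $G_t\to0$ strongly by nonstationary phase.
So this sum tends to zero.

The terms with large $|x|$ in $\dG(G)$ thus contribute uniformly little at late times.
Each single term belongs to $\fA$.
Therefore
\begin{equation}
\braket{\psi_{t_n}|\dG(G)|\psi_{t_n}}\to\braket{\Omega_1|\dG(G)|\Omega_1}.
\label{eq:tight}
\end{equation}

\emph{Step 3: slow particles cannot carry the energy $\lambda$.}
Let $\bar\Lambda=m$ for $|\theta|\le\pi/2$ and $\bar\Lambda=M$ otherwise.
Given $\delta>0$, choose $g^\pm$ so that $(\Lambda-\bar\Lambda)^2\le\delta+M^2G$.
Let $Q$ run through a sequence of projections that commute with $\bar\Lambda$, have finite-dimensional kernels, and tend strongly to zero.
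The operator $\bar H=\dG(Q\bar\Lambda Q)$ has its spectrum in $\mathcal T$, so
\begin{equation}
\norm{(H-\bar H)\psi_t}\ge\eta\quad\text{for all }t.
\label{eq:contra}
\end{equation}
On the other hand, with $y=Q(\Lambda-\bar\Lambda)Q$,
\[
H-\bar H=\left[\dG(\Lambda-Q\Lambda Q)+V-E_0\right]+\dG(y).
\]
The bracket belongs to $\fA$, because $\Lambda-Q\Lambda Q$ has finite rank.
Its norm on $\psi_{t_n}$ tends to its norm on $\Omega_1$.
The latter equals $\norm{\dG(Q\Lambda Q)\Omega_1}$, which vanishes as $Q\to0$.

For the second term, $\dG(y)^2\le N\dG(y^2)$ and the Schwarz inequality give
\[
\begin{split}
\norm{\dG(y)\psi_t}^4&\le M^2\braket{N^3}_t\braket{\dG(y^2)}_t\\
&\le C\delta+C\braket{\dG(QGQ)}_t ,
\end{split}
\]
where $\braket{\cdot}_t$ is the expectation in $\psi_t$ and $C$ is independent of $t$, $\delta$ and $Q$.
Since $G-QGQ$ has finite rank, (\ref{eq:tight}) also holds for $QGQ$, and its limit vanishes as $Q\to0$.
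Taking $n\to\infty$, then $Q\to0$, then $\delta\to0$ contradicts (\ref{eq:contra}).
Hence $\cN=\mathbb C\Omega_1$.

\emph{Step 4: convergence.}
The vectors $c_\out^\dag(f_1)\cdots c_\out^\dag(f_n)\Omega_1$, $n\ge0$, span $\cH$.
Indeed, their orthogonal complement is invariant under the dynamics and under every $c_\out(f)$.
If it were nonzero, a vector in it with spectral support within $m/2$ of its lowest energy would lie in $\cN$.

For local $A$, (\ref{eq:cook}) shows that the commutators of $A(t)$ with $c_\out(f)$ and $c_\out^\dag(f)$ tend to zero.
Any weak limit point $\bar A$ of $A(t)$ commutes with these operators, so $\bar A\Omega_1\in\cN$.
It follows that $\bar A$ is the scalar $\braket{\Omega_1|A|\Omega_1}$.
\end{proof}

The last proof uses a classical argument for the monotonicity of the mass gap in an external field \cite{SG}.

\begin{proof}[Proof of Theorem~\ref{th:3}(ii)]
Consider first a finite open chain.
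When all $g_x$ vanish, the fermion energies are twice the singular values of $\mathrm{diag}(h+\kappa_x)$ plus a shift matrix.
They are therefore at least $2(h-1)=m$.

By the Trotter formula, imaginary-time ground-state correlations of the $Z_x$ are limits of correlations in a ferromagnetic Ising model with nonnegative fields.
The GHS inequality \cite{GHS} says that connected two-point functions of such a model do not increase with the fields.
Hence $\braket{Z_x;Z_y(\tau)}\le e^{-m\tau}$ at imaginary time $\tau$, for all $g_x\ge0$.

Let $O$ be any real function of the $Z_x$, and put $Z_{\rm tot}=\sum_xZ_x$.
For large $C$, both $CZ_{\rm tot}+O$ and $CZ_{\rm tot}-O$ are increasing.
By the FKG inequality \cite{FKG}, increasing functions are positively correlated, so
\[
\braket{O;O(\tau)}\le C^2\braket{Z_{\rm tot};Z_{\rm tot}(\tau)}\le C'e^{-m\tau}.
\]
The ground state has strictly positive amplitudes in the $Z$ basis, so the operators $O$ generate the whole space from it.
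The gap of the finite chain is therefore at least $m$.

A local limit point of these ground states obeys (\ref{eq:gap}) with $H_1$ in place of $H_0$, and so it is pure.
It is normal and stationary, as in the proof of Theorem~\ref{th:1}(iv).
It is thus an eigenvector of $H_1$, and (\ref{eq:gap}) says that it is a nondegenerate ground state with gap at least $m$.
\end{proof}

To summarize, dissipation after a local quench in a gapped chain is governed by bound states, and when the bulk has a single gap only those inside the gap survive a generic perturbation.
Theorem~\ref{th:1} covers the Potts chain of \cite{Wu} whenever (A) holds, which is expected in its paramagnetic phase but is not verified here.
Three problems remain.
First, our genericity is topological and allows small terms beyond the quenched site.
For the bare field $g_0Z_0$ at a prescribed $g_0$, we have excluded levels in the gap but not an accidental bound state in the continuum.
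Second, the proofs give no relaxation rate, and oscillations may last a very long time before they decay.
Third, we do not know whether the exceptional times can be removed for an interacting bulk, as they can for the Ising chain.

\end{document}
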